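# Hyperbolic equations with Zygmund-type coefficients depending on time and space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicognani and Lorenz bounded the loss of regularity for strictly hyperbolic equations of order $m$ in terms of a modulus of continuity in time of the coefficients and all their space derivatives. We show that it suffices to control the second differences in time of the coefficients alone, for an arbitrary modulus. For Dini continuous coefficients this control is needed only in $L^1(dt)$, and the Dini condition is optimal. The results hold for systems with constant multiplicities. In particular, no derivatives are lost if the coefficients are Zygmund in time and Lipschitz in space.

## 1. Introduction

### 1.1. Known results

Cicognani and Lorenz [3] study uniformly strictly hyperbolic equations

$$D_t^m u=\sum_{j<m,\ |\alpha|+j\le m}a_{j,\alpha}(t,x)D_x^\alpha D_t^ju+f\qquad\text{on }[0,T]\times\mathbb R^n. \tag{1}$$

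They assume that the principal coefficients and all their $x$-derivatives have modulus of continuity $h\,\omega(1/h)$ in $t$. For $\omega=O(\log)$ they obtain Sobolev well-posedness with loss $e^{-Ct\omega(\langle D\rangle)}$. For larger $\omega$ they obtain well-posedness in the spaces $H^s_{\eta,\delta}=e^{-\delta\eta(\langle D\rangle)}H^s$, provided $\omega=o(\eta)$ and the coefficients are correspondingly ultradifferentiable in $x$. This extends the theory begun in [5, 11]. Some loss is in general unavoidable [2, 5].

Conditions on second differences are weaker. The best results under such conditions concern two special situations.

* **Wave operators $\partial_t^2-\operatorname{div}(a\nabla)$.** For $a=a(t)$, Tarama [16] proved that an $L^1$ Zygmund condition gives no loss and an $L^1$ log-Zygmund condition gives finite loss. Ghisi and Gobbino [12] place this in a general variational theory. For $a=a(t,x)$, Colombini, Del Santo and Fanelli [6] proved that there is no loss if $a$ is Zygmund in $t$ and Lipschitz in $x$. They asked whether an integral condition in $t$ suffices [6, Remark 2.1]. See [7] for the logarithmic version, [8] for isotropic Zygmund coefficients in $H^{1/2}\times H^{-1/2}$, and [1] for oscillations concentrated at one time.

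* **Systems independent of $x$.** Colombini, Del Santo, Fanelli and Métivier [9] treated constant multiplicities under $L^p$ Zygmund and log-Zygmund conditions with $p>1$. In [10] they treat $x$-dependent symmetrizable systems under log-Lipschitz conditions. The introduction of [10] leaves open the extension of [9] to coefficients depending on $x$.

We improve both theorems of [3], extend [9] to coefficients depending on $x$, settle its endpoint $p=1$, and answer the question in [6].

### 1.2. Setting

Let $S^\sigma$ denote the matrix Fourier multipliers with $|\partial^\alpha P(\xi)|\le C_\alpha\langle\xi\rangle^{\sigma-|\alpha|}$. We consider the $N\times N$ problem

$$Lu:=\partial_tu-iA(t)u-B(t)u=f,\qquad u(0)=g, \tag{2}$$

$$A(t)=\sum_\mu a_\mu(t,x)Q_\mu(D),\qquad B(t)=\sum_\mu b_\mu(t,x)R_\mu(D).$$

The sums are finite. The scalar functions $a_\mu,b_\mu$ are bounded and measurable, $R_\mu\in S^0$, and $Q_\mu\in S^1$ is homogeneous of degree one for $|\xi|\ge1$. Write $a=(a_\mu)$, $b=(b_\mu)$, and $A(t,x,\xi)$ for the homogeneous principal symbol. We assume:

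**(H)** There are $N_0$ and $c_0>0$ such that, for all $t,x$ and $|\xi|=1$, the matrix $A(t,x,\xi)$ is diagonalizable with exactly $N_0$ distinct eigenvalues. These are real and at least $c_0$ apart.

This includes (1). Let $\Lambda(\xi)>0$ be smooth and equal to $|\xi|$ for $|\xi|\ge1$, and take the unknown $(\Lambda^{m-1}u,\Lambda^{m-2}D_tu,\dots,D_t^{m-1}u)$.

A *weight* is a nondecreasing function $\omega:[1,\infty)\to[1,\infty)$ such that $\omega(r)/r$ is nonincreasing and tends to $0$. Weights are Lipschitz and subadditive. Put

$$Z_h(t)=\sup_x|a(t+h,x)+a(t-h,x)-2a(t,x)|,\qquad 0<h\le\min(1,T/2).$$

We say that $(\mathrm T_\omega)$ holds if at least one of the following does.

* $(\mathrm T^\infty_\omega)$: $a$ is continuous and $Z_h(t)\le Ch\,\omega(1/h)$ for $h\le t\le T-h$.
* $(\mathrm T^1_\omega)$: $\int_h^{T-h}Z_h\,dt\le Ch\,\omega(1/h)$, and $|a(t,x)-a(t',x)|\le\theta(|t-t'|)$ for a modulus of continuity $\theta$ satisfying the Dini condition $\int_0^1\theta(h)\,dh/h<\infty$.

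Below, $\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm. Given positive Fourier multipliers $W(t)$, call (2) *well posed with weight $W$* if the following holds. Whenever $W(0)g\in L^2$ and $Wf\in L^1(0,T;L^2)$, there is a unique solution with $Wu\in C([0,T];L^2)$, and

$$\sup_t\|W(t)u(t)\|\le C\Big(\|W(0)g\|+\int_0^T\|W(t)f(t)\|\,dt\Big). \tag{3}$$

### 1.3. New results

**Theorem 1 (arbitrary moduli).** Assume (H) and $(\mathrm T_\omega)$ for a weight $\omega$. Suppose that $|(e\cdot\nabla_x)^p(a,b)|\le K_p<\infty$ for all $p\ge0$ and all unit vectors $e$. Then there are $\beta>0$ and a continuous function $\Psi$ satisfying

$$\Psi(0,r)=0,\qquad 0\le\Psi(t,r)\le\beta\omega(r),\qquad\text{and }\ \Psi(t,r)\le\beta t\,\omega(r)\ \text{ under }(\mathrm T^\infty_\omega),$$

with the following property. Let $s\in\mathbb R$, $\delta\ge0$ and $0<\kappa\le1$, and let $\eta$ be a weight with $r^{-\kappa}\eta(r)$ nonincreasing. Suppose that, as $r\to\infty$,

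$$\inf_pK_pr^{-p}=O\big(r^{-J}e^{-\delta\eta(r)-2\beta\omega(r)}\big)\quad\text{for every }J, \tag{4}$$

$$\beta\omega(r)\le\delta e^{-\beta\kappa T}\eta(r)+O(\log r). \tag{5}$$

Then (2) is well posed with weight

$$W(t)=\langle D\rangle^s\exp\big(\delta e^{-\beta\kappa t}\eta(\langle D\rangle)-\Psi(t,\langle D\rangle)\big).$$

Uniqueness holds in $L^\infty(0,T;H^\sigma)$ for every $\sigma\in\mathbb R$.

The choice $\kappa=1$ is always allowed. There are two main cases.

1. If $\omega=O(\log)$, take $\delta=0$. Then (4) and (5) are automatic. The loss of derivatives is finite. It is arbitrarily small if $\omega=o(\log)$, and zero if $\omega$ is bounded.
2. If $\omega+\log=o(\eta)$ and $\inf_pK_pr^{-p}\le Ce^{-\delta_0\eta(r)}$, then (4) and (5) hold for $0<\delta<\delta_0$. Data in $H^s_{\eta,\delta}$ give a solution in $C([0,T];H^s_{\eta,\delta'})$ for every $\delta'<\delta e^{-\beta\kappa T}$.

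These cases contain the two well-posedness statements of [3], up to the values of the constants (see Remark 10). No time regularity of the $x$-derivatives is assumed.

To see the gain, consider coefficients built from $\sum_{k\ge1}k^\rho2^{-k}\sin(2^kt)$. This function has second differences $O(h\log^\rho(1/h))$, while its modulus of continuity has order $h\log^{\rho+1}(1/h)$.

| | Result of [3] | Theorem 1 |
|---|---|---|
| $\rho=0$ | finite loss | no loss |
| $0<\rho<1$ | ultradifferentiable data only | arbitrarily small loss |
| $\rho=1$ | ultradifferentiable data only | finite loss |
| $\rho>1$ | requires $\log^{\rho+1}=o(\eta)$ | $\log^\rho=o(\eta)$ suffices |

For Hölder moduli the Gevrey threshold is sharp [5] and does not change.

**Theorem 2 (low regularity in space).** Assume (H), and suppose that multiplication by $b(t,\cdot)$ is bounded on $H^s$, uniformly in $t$.

(a) Let $0\le s\le1$. If $(\mathrm T_\omega)$ holds with $\omega=1$ and $a$ is uniformly Lipschitz in $x$, then (2) is well posed with weight $\langle D\rangle^s$, that is, without loss.

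(b) Let $0<s'<s<1$. If $(\mathrm T^\infty_\omega)$ holds with $\omega(r)=\log(er)$ and $a$ is uniformly log-Lipschitz in $x$, then for some $\beta>0$ problem (2) is well posed with weight $\langle D\rangle^{s-\beta t}$ on $[0,\min(T,(s-s')/\beta)]$.

An $L^p$ Zygmund or log-Zygmund condition with $p>1$ implies Hölder continuity, by the Besov embedding. It therefore implies the corresponding condition $(\mathrm T^1_\omega)$. So our time hypothesis is weaker than that of [9] even when there is no dependence on $x$. Its Dini condition cannot be relaxed.

**Theorem 3 (optimality).** Let $\theta$ be a concave modulus of continuity with $\int_0^1\theta(h)\,dh/h=\infty$. There is a uniformly strictly hyperbolic equation (1) with $m=2$, $n=1$ and $f=0$ such that:

* its coefficients depend only on $t$, have modulus of continuity $C\theta$, and satisfy $\int Z_h\,dt\le Ch$;
* for every $s$, there are data in $H^{s+1}\times H^s$ for which $(u,\partial_tu)$ is unbounded in that space.

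For wave operators, in contrast, no continuity in time is needed.

**Theorem 4.** Let $\Box=\partial_t^2-\sum\partial_j a_{jl}(t,x)\partial_l$, where $(a_{jl})$ is measurable, real, symmetric, bounded, uniformly positive definite and uniformly Lipschitz in $x$. Suppose $\int_h^{T-h}Z_h\,dt\le Ch$. Then, for $0\le s\le1$ and $u\in C^2([0,T];H^\infty)$,

$$\sup_t\|(u,\partial_tu)(t)\|_{H^s\times H^{s-1}}\le C\Big(\|(u,\partial_tu)(0)\|_{H^s\times H^{s-1}}+\int_0^T\|\Box u\|_{H^{s-1}}dt\Big).$$

**Method.** We mollify in time at the scale $\varepsilon=1/|\xi|$, as in [5], use frequency-localized energies, as in [11], and add a corrector to the symmetrizer, as in [16, 9]. The corrector cannot remove the part of the symmetrizer's time derivative that acts within each eigenspace. In [9] this part is removed by solving an ODE in $t$.

We instead solve an ODE in the mollification parameter $\varepsilon$, a damped version of Kato's parallel transport [14]. One curvature identity then controls both the $t$-dependence and the $x$-dependence. Transport along a smoothing parameter also underlies Tao's caloric gauge for wave maps [15].

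In Sections 2–4 we assume (H), $(\mathrm T^q_\omega)$ for a fixed $q\in\{1,\infty\}$, and

$$\ell(h):=\sup_{t,\ |x-x'|\le h}|a(t,x)-a(t,x')|\le Ch\,\omega(1/h),\qquad 0<h\le 1. \tag{6}$$

Condition (6) holds in Theorems 1 and 2. It implies $\ell(h)\to0$.

## 2. Mollification

We first extend $a$ slightly beyond $[0,T]$, preserving the hypothesis on $Z_h$. If $q=1$, extend it constantly in time. The boundary layers contribute $O(h)$ to $\int Z_h\,dt$.

If $q=\infty$, set $a(-t)=2a(0)-a(t)$, and similarly at $T$. With $\mathcal D(t,h)=a(t+h)+a(t-h)-2a(t)$, the required bound follows from

$$\mathcal D(t,h)=\mathcal D(h,t)+2\mathcal D(h/2,h/2)-2\mathcal D(h/2,|t-h/2|),\qquad 0\le t<h.$$

Let $\phi\in C_c^\infty(-\frac12,\frac12)$ be even and nonnegative, with integral one. Put $\phi_\varepsilon=\varepsilon^{-1}\phi(\cdot/\varepsilon)$ and $a_\varepsilon=\phi_\varepsilon*\phi_\varepsilon*a$, with convolution in $t$. Here $0<\varepsilon\le\varepsilon_0$ and $\varepsilon_0$ is small. Write $|\cdot|_\infty$ for the supremum in $x$.

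**Lemma 5.** We have

$$\Big\|\varepsilon^{-1}|a-a_\varepsilon|_\infty+|\partial_\varepsilon a_\varepsilon|_\infty+\varepsilon|\partial_t^2a_\varepsilon|_\infty+\varepsilon|\partial_ta_\varepsilon|_\infty^2\Big\|_{L^q(0,T)}\le C\omega(1/\varepsilon). \tag{7}$$

If $q=1$, then also

$$\varepsilon^{-1}|a-a_\varepsilon|_\infty+|\partial_\varepsilon a_\varepsilon|_\infty+|\partial_ta_\varepsilon|_\infty\le C\theta(\varepsilon)/\varepsilon. \tag{8}$$

In both cases $|a-a_\varepsilon|_\infty+\varepsilon|\partial_ta_\varepsilon|_\infty\to0$ uniformly in $t$ as $\varepsilon\to0$.

*Proof.* Each of $a_\varepsilon-a$, $\varepsilon\partial_\varepsilon a_\varepsilon$, $\varepsilon^2\partial_t^2a_\varepsilon$ and $\varepsilon\partial_\varepsilon(\phi_\varepsilon*a)$ is the convolution of $a$ with an even measure of total mass zero. Each therefore has the form $\int_0^1k(z)\mathcal D(t,\varepsilon z)\,dz$ with a fixed bounded $k$. Since $h\omega(1/h)$ is nondecreasing, this bounds the first three terms in (7).

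Next, $\partial_\varepsilon\partial_ta_\varepsilon=2(\phi_\varepsilon)'*\partial_\varepsilon(\phi_\varepsilon*a)$. Hence $|\partial_\varepsilon\partial_ta_\varepsilon|_\infty$ is $O(\varepsilon^{-1}\omega(1/\varepsilon))$ in $L^q$. It is also $O(\varepsilon^{-2})$ in $L^\infty$, so it is $O(\varepsilon^{-3/2}\omega(1/\varepsilon)^{1/2})$ in $L^{2q}$. Integrating from $\varepsilon$ to $\varepsilon_0$ and using the monotonicity of $\omega$ gives

$$\big\||\partial_ta_\varepsilon|_\infty\big\|_{L^{2q}}\le C\varepsilon^{-1/2}\omega(1/\varepsilon)^{1/2}.$$

This proves (7). Estimate (8) holds because the measures involved have total mass zero. The last assertion follows from (8) if $q=1$, and from (7) if $q=\infty$. ∎

## 3. The symmetrizer

Let $\mathcal C=\{1/4\le|\xi|\le4\}$. Let $\mathcal B$ be the algebra of $C^{n+2}$ matrix functions on $\mathcal C$, with the submultiplicative norm

$$|F|=\sum_{|\alpha|\le n+2}\frac1{\alpha!}\sup_{\mathcal C}|\partial_\xi^\alpha F|.$$

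In this section all norms of symbols are taken in $\mathcal B$.

**Proposition 6.** For small $h$ there is a Hermitian symbol $\Sigma_h(t,x)\in\mathcal B$, smooth in $t$ uniformly in $x$, such that

$$\Sigma_h\ge cI,\qquad |\Sigma_h|\le C,\qquad |\Sigma_h(t,x)-\Sigma_h(t,x')|\le C\ell(h)\quad(|x-x'|\le h), \tag{9}$$

$$\Big\|\sup_x\big|\partial_t\Sigma_h+ih^{-1}(\Sigma_hA-A^*\Sigma_h)\big|\Big\|_{L^q(0,T)}\le C\omega(1/h). \tag{10}$$

The constants $c,C>0$ do not depend on $h$.

*Proof.* **Step 1: spectral projections.** Let $\mathcal K$ be the closure of the set of matrices $A(t,x,\xi)$ with $\xi\in\mathcal C$. It is compact. Each $Z\in\mathcal K$ has $N_0$ uniformly separated real eigenvalues $\tau_j$. It is diagonalizable, because the identity $\prod_j(Z-\tau_j)=0$ passes to limits.

On a small uniform neighbourhood $\mathcal O$ of $\mathcal K$, the spectrum splits into $N_0$ separated clusters, which we order by real part. Let $\Pi_j(Z)$ be their Riesz projections, and put

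$$\tau_j(Z)=\operatorname{Re}\frac{\operatorname{tr}(Z\Pi_j(Z))}{\operatorname{tr}\Pi_j(Z)},\qquad \widetilde A(Z)=\sum_j\tau_j(Z)\Pi_j(Z).$$

These functions are smooth with bounded derivatives on $\mathcal O$. The $\tau_j$ remain uniformly separated, and $\widetilde A(Z)=Z$ on $\mathcal K$.

Let $A_\varepsilon$ be the principal symbol with coefficients $a_\varepsilon$. By Lemma 5 we can decrease $\varepsilon_0$ so that $|A_\varepsilon-A|$ is less than half the radius of $\mathcal O$. From now on $\Pi_j,\tau_j,\widetilde A$ are evaluated at $A_\varepsilon$. Then

$$|A-\widetilde A|\le C|a-a_\varepsilon|_\infty. \tag{11}$$

To compare two points with $|x-x'|\le h$, we also perform the construction with $a(t,x)$ replaced by $(1-y)a(t,x)+ya(t,x')$, for $0\le y\le1$. For small $h$ the matrices $A_\varepsilon$ stay in $\mathcal O$. They are smooth in $(\varepsilon,t,y)$, and

$$|\partial_yA_\varepsilon|+\varepsilon|\partial_y\partial_tA_\varepsilon|\le C\ell(h). \tag{12}$$

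**Step 2: the connection.** For $z\in\{\varepsilon,t,y\}$ define

$$\Gamma_z=\sum_j(\partial_z\Pi_j)\Pi_j,\qquad \nabla_zX=\partial_zX+\Gamma_z^*X+X\Gamma_z.$$

Differentiating $\Pi_j\Pi_l=\delta_{jl}\Pi_j$ gives

$$\partial_z\Pi_j=[\Gamma_z,\Pi_j],\qquad \Pi_j\Gamma_z\Pi_j=0. \tag{13}$$

Direct computation gives $[\nabla_\varepsilon,\nabla_z]X=\Omega_z^*X+X\Omega_z$, where

$$\Omega_z=\partial_\varepsilon\Gamma_z-\partial_z\Gamma_\varepsilon+[\Gamma_z,\Gamma_\varepsilon]=\sum_j[\partial_z\Pi_j,\partial_\varepsilon\Pi_j]+[\Gamma_z,\Gamma_\varepsilon].$$

The mixed second derivatives have cancelled. Consequently

$$|\Omega_z|\le C|\partial_\varepsilon a_\varepsilon|_\infty\,|\partial_zA_\varepsilon|. \tag{14}$$

**Step 3: transport in $\varepsilon$.** Set $\gamma(\varepsilon)=C\sup_t|\partial_\varepsilon a_\varepsilon|_\infty$, with $C\ge1$ large enough that $|\Gamma_\varepsilon|\le\gamma$. Define the damping

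$$d=4\gamma\quad\text{if }q=\infty,\qquad d=0\quad\text{if }q=1.$$

It depends only on $\varepsilon$. If $q=1$, then $\int_0^{\varepsilon_0}\gamma<\infty$ by (8).

Let $H=\sum_j\Pi_j^*\Pi_j$, so that $H\ge I/N_0$. Define $S$ by the linear ODE

$$\nabla_\varepsilon S=d\,(S-H),\qquad S|_{\varepsilon=\varepsilon_0}=H|_{\varepsilon=\varepsilon_0}. \tag{15}$$

Let $U$ solve $\partial_\varepsilon U=\Gamma_\varepsilon U$ with $U(h)=I$. For $\varepsilon\ge h$ we have $|U(\varepsilon)^{\pm1}|\le\exp\int_h^\varepsilon\gamma$. By (13), $U(\varepsilon)\Pi_j(h)=\Pi_j(\varepsilon)U(\varepsilon)$. Put

$$\mathcal T_\varepsilon X=e^{-\int_h^\varepsilon d}\,U(\varepsilon)^*X(\varepsilon)U(\varepsilon).$$

If $\nabla_\varepsilon X=dX+Y$, then $\partial_\varepsilon\mathcal T_\varepsilon X=\mathcal T_\varepsilon Y$, and hence

$$X(h)=\mathcal T_{\varepsilon_0}X-\int_h^{\varepsilon_0}\mathcal T_\varepsilon Y\,d\varepsilon. \tag{16}$$

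Let $E(\varepsilon)=\exp(-2\int_h^\varepsilon\gamma)$. For both values of $q$,

$$|\mathcal T_\varepsilon Y|\le CE(\varepsilon)|Y(\varepsilon)|,\qquad \int_h^{\varepsilon_0}\gamma E\,d\varepsilon\le\tfrac12. \tag{17}$$

Apply (16) with $X=S$ and $Y=-dH$. It shows that $S(h)$ is Hermitian, that $|S(h)|\le C$, and that $S(h)$ is block diagonal: $\Pi_j^*S\Pi_l=0$ for $j\ne l$. It also gives

$$S(h)\ge\frac1{N_0}\Big(e^{-\int_h^{\varepsilon_0}(d+2\gamma)}+\int_h^{\varepsilon_0}d(\varepsilon)\,e^{-\int_h^\varepsilon(d+2\gamma)}\,d\varepsilon\Big)I.$$

The bracket is at least $2/3$ if $d=4\gamma$, and at least $\exp(-2\int_0^{\varepsilon_0}\gamma)$ if $d=0$. Thus $S(h)$ is uniformly positive.

**Step 4: derivatives of $S$.** For $z\in\{t,y\}$, equation (15) implies

$$\nabla_\varepsilon(\nabla_zS)=d\,\nabla_zS-d\,\nabla_zH+\Omega_z^*S+S\Omega_z.$$

Since $|\nabla_zH|\le C|\partial_zA_\varepsilon|$, relations (14), (16) and (17) give

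$$|\nabla_zS(h)|\le C|\partial_zA_{\varepsilon_0}|+C\int_h^{\varepsilon_0}E(\varepsilon)\big(d(\varepsilon)+|\partial_\varepsilon a_\varepsilon|_\infty\big)|\partial_zA_\varepsilon|\,d\varepsilon. \tag{18}$$

For $z=y$, the right side is $O(\ell(h))$ by (12) and (17). Since also $|\Gamma_y|\le C\ell(h)$, we get

$$|\partial_yS(h)|\le C\ell(h). \tag{19}$$

For $z=t$, we claim that

$$\big\|\sup_x|\nabla_tS(h)|\big\|_{L^q(0,T)}\le Cw,\qquad w:=\omega(1/h). \tag{20}$$

If $q=1$, then by (7) and (8) the $L^1$ norm of the integral in (18) is at most

$$C\int_h^{\varepsilon_0}\omega(1/\varepsilon)\,\frac{\theta(\varepsilon)}{\varepsilon}\,d\varepsilon\le Cw.$$

If $q=\infty$, use (7) and $\omega(1/\varepsilon)\le\min(w,C/\varepsilon)$. The integral is at most

$$C\int_h^{\varepsilon_0}\omega(1/\varepsilon)^{3/2}\varepsilon^{-1/2}d\varepsilon\le C\int_0^{1/w}w^{3/2}\varepsilon^{-1/2}d\varepsilon+C\int_{1/w}^\infty\varepsilon^{-2}d\varepsilon\le Cw.$$

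This proves (20).

**Step 5: the corrector.** Evaluate everything at $\varepsilon=h$. The Hermitian matrix $V=\Gamma_t^*S+S\Gamma_t$ satisfies $\Pi_j^*V\Pi_j=0$, by (13) and block diagonality. Define

$$S_1=\sum_{j\ne l}\frac{\Pi_j^*V\Pi_l}{i(\tau_l-\tau_j)},\qquad \Sigma_h=S+hS_1.$$

Then $S_1$ is Hermitian, $i(S_1\widetilde A-\widetilde A^*S_1)=V$, and $S\widetilde A=\widetilde A^*S$. Therefore

$$\partial_t\Sigma_h+ih^{-1}(\Sigma_h\widetilde A-\widetilde A^*\Sigma_h)=\nabla_tS+h\,\partial_tS_1. \tag{21}$$

We have $h|S_1|\le Ch|\partial_ta_h|_\infty\to0$. For $z\in\{t,y\}$, the product rule gives

$$|\partial_zS_1|\le C|\partial_z\partial_tA_h|+C|\partial_tA_h|\big(|\partial_zA_h|+|\partial_zS|\big).$$

For $z=y$, this together with (12) and (19) yields $|\partial_y\Sigma_h|\le C\ell(h)$. So (9) holds. For $z=t$, use $|\partial_tS|\le|\nabla_tS|+C|\partial_tA_h|$ to obtain

$$h|\partial_tS_1|\le C\big(h|\partial_t^2a_h|_\infty+h|\partial_ta_h|_\infty^2+|\nabla_tS|\big).$$

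Now (10) follows from (21), (11), (7) and (20). ∎

## 4. Energy estimates

### 4.1. One frequency block

**Lemma 7.** For small $h$ there are self-adjoint operators $\mathbf S_h(t)$ on $L^2$, of class $C^1$ in $t$, with $\|\mathbf S_h\|\le C$ and the following property. If $\hat v$ is supported in $\{1/2\le h|\xi|\le2\}$, then

$$(\mathbf S_hv,v)\ge c\|v\|^2,\qquad (\mathbf S_h'v,v)+2\operatorname{Re}(\mathbf S_h\,iA(t)v,v)\le g_h(t)\|v\|^2, \tag{22}$$

where $g_h\ge0$ and $\|g_h\|_{L^q}\le C\omega(1/h)$.

*Proof.* Fix a real smooth $\chi$, supported in the interior of $\mathcal C$ and equal to $1$ for $1/2\le|\xi|\le2$. For $F:\mathbb R^n\to\mathcal B$ put

$$\operatorname{Op}F=(\chi F)(x,hD),\qquad [F]=\sup_{|x-x'|\le h}|F(x)-F(x')|.$$

The kernel of $\operatorname{Op}F$ is $h^{-n}k_F(x,(x-x')/h)$, where $k_F(x,\cdot)$ is the inverse Fourier transform of $\chi F(x)$. Integration by parts gives

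$$|k_F(x,z)|\le C|F|_\infty\langle z\rangle^{-n-2},$$

$$|k_F(x,z)-k_F(x',z)|\le C[F]\,(1+|x-x'|/h)\,\langle z\rangle^{-n-2}.$$

Schur's test now gives

$$\|\operatorname{Op}F\|\le C|F|_\infty,\qquad \|(\operatorname{Op}F)^*-\operatorname{Op}F^*\|\le C[F],$$

$$\|\operatorname{Op}F\operatorname{Op}F'-\operatorname{Op}(\chi FF')\|\le C|F|_\infty[F'].$$

For the last bound, the kernel to be estimated is

$$h^{-2n}\int k_F\big(x,\tfrac{x-y}h\big)\Big(k_{F'}\big(y,\tfrac{y-x'}h\big)-k_{F'}\big(x,\tfrac{y-x'}h\big)\Big)dy.$$

The extra factor $\chi$ has no effect on the functions $v$ in the statement.

Let $\mathbf S_h$ be the self-adjoint part of $\operatorname{Op}\Sigma_h$. With $c$ as in (9), the symbol $F=(\Sigma_h-\frac c2I)^{1/2}$ satisfies $|F|_\infty\le C$ and $[F]\le C\ell(h)$. Hence

$$(\mathbf S_hv,v)=\tfrac c2\|v\|^2+\|(\operatorname{Op}F)v\|^2+O(\ell(h))\|v\|^2,$$

which gives the lower bound for small $h$.

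Since $A(t)v=h^{-1}(\operatorname{Op}A)v$, the second expression in (22) equals

$$\operatorname{Re}\big(\operatorname{Op}\big(\partial_t\Sigma_h+ih^{-1}(\Sigma_hA-A^*\Sigma_h)\big)v,v\big)+O(\ell(h)/h)\|v\|^2.$$

Apply (10) and (6). ∎

### 4.2. Summing the blocks

Let $1<\varrho\le2$ and $\lambda_k=\varrho^k$. Take a smooth real partition $\sum_{k\ge0}\varphi_k^2=1$. Here $\varphi_0$ is supported in $|\xi|\le\lambda_1$, and $\varphi_k(\xi)=\varphi(\xi/\lambda_k)$ is supported in $\lambda_{k-1}\le|\xi|\le\lambda_{k+1}$ for $k\ge1$. Put $\Delta_k=\varphi_k(D)$.

For $k\ge k_0$, let $\mathbf S_k,g_k$ be given by Lemma 7 with $h=1/\lambda_k$. For $k<k_0$, take $\mathbf S_k=I$ and let $g_k$ be a large constant. Then (22) holds on the range of every $\Delta_k$.

Call $M:[1,\infty)\to[0,\infty)$ *moderate* if

$$M(r)\le\max(r/r',r'/r)^2M(r')\qquad\text{for all }r,r'.$$

Weights and $r^2$ are moderate, and so are sums and integrals of moderate functions.

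A function of $r$ acts as a Fourier multiplier through either $r(\xi)=\langle\xi\rangle$ or $r(\xi)=\langle[\xi]\rangle$. Here $[\xi]\in\mathbb Z^n$ is defined by $\xi-[\xi]\in[-\frac12,\frac12)^n$. For either choice and large $k$, a moderate $M$ lies between $\varrho^{-4}M(\lambda_k)$ and $\varrho^4M(\lambda_k)$ on $\operatorname{supp}\varphi_k$. So, for $v$ in the range of $\Delta_k$,

$$\operatorname{Re}(\mathbf S_kMv,v)\ge M(\lambda_k)\big(c-C(\varrho^4-1)\big)\|v\|^2.$$

The constants of Lemma 7 do not depend on $\varrho$. We can therefore fix $\varrho$ close to $1$, and then $k_0$, so that

$$2\operatorname{Re}(\mathbf S_kMv,v)\ge c_1(Mv,v) \tag{23}$$

for all $k$, all such $v$ and all moderate $M$, with $c_1>0$.

Define

$$G(t,r)=C\sum_{k\ge0}\frac{g_k(t)}{(r/\lambda_k)^2+(\lambda_k/r)^2},$$

with $C$ large enough that $G\ge g_k$ on $\operatorname{supp}\varphi_k$. For almost every $t$ it is finite and moderate in $r$. Since $\omega(\lambda_k)\le\omega(r)\max(1,\lambda_k/r)$, we have

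$$\|G(\cdot,r)\|_{L^q}\le C\omega(r),\qquad |(r\partial_r)^jG|\le C_jG. \tag{24}$$

**Proposition 8.** There is a constant $C_1$ with the following property. Let

$$W(t,\xi)=W(0,\xi)\exp\Big(-\int_0^tM(\tau,r(\xi))\,d\tau\Big),$$

where $W(0,\cdot)^{\pm1}$ are positive and locally bounded, and $M$ is moderate in $r$ and integrable in $t$. Put

$$\mathcal R_k=\Delta_kW(iA+B)W^{-1}-iA\Delta_k.$$

Suppose that $0\le\psi(t,r)\le Cr$, that $M\ge C_1(G+\psi)$, and that

$$\sum_k\|\Delta_kv\|\,\|\mathcal R_kv\|\le(\psi v,v)+C\|v\|^2 \tag{25}$$

whenever $v\in L^2$ has compactly supported Fourier transform. Suppose also that, for some $\sigma$, the operators $A(t),B(t):H^\sigma\to H^{\sigma-1}$ are uniformly bounded. Let $W(0)g\in L^2$ and $Wf\in L^1L^2$.

(a) Let $\nu\ge0$, and let $u\in L^\infty H^\sigma$ solve $Lu+\nu\langle D\rangle^2u=f$ with $u(0)=g$. Suppose that $v=Wu\in L^\infty L^2$ and $\int(\psi v,v)\,dt<\infty$. Then $v\in C([0,T];L^2)$. Moreover (3) holds, uniformly in $\nu$, with $(\int(\psi v,v)\,dt)^{1/2}$ added on the left.

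(b) Suppose in addition that $W\ge c\langle\xi\rangle^\sigma$ and that $W(0)(iA+B)W(0)^{-1}:H^1\to L^2$ is uniformly bounded. Then (2) has a solution with the properties in (a).

The same statements hold on subintervals of $[0,T]$.

*Proof.* (a) Truncation in frequency and Fatou's lemma extend (25) to $v(t)$ for almost every $t$. Each $v_k=\Delta_kv$ is absolutely continuous in $L^2$, and

$$\partial_tv_k=iAv_k-(M+\nu\langle D\rangle^2)v_k+\mathcal R_kv+\Delta_kWf.$$

Put $e_k=(\mathbf S_kv_k,v_k)$, $C_0=2\sup_{k,t}\|\mathbf S_k\|$ and $C_1=(C_0+1)/c_1$. By (22) and (23),

$$e_k'+(C_0+1)(\psi v_k,v_k)\le C_0\|v_k\|\big(\|\mathcal R_kv\|+\|\Delta_kWf\|\big).$$

By (25), the sum of the right sides is integrable in $t$. Thus $\sum_k\sup_t\|v_k\|^2<\infty$, and $v$ is continuous. Integrating and summing gives

$$c\|v(t)\|^2+\int_0^t(\psi v,v)\,d\tau\le C\|v(0)\|^2+C\int_0^t\big(\|v\|^2+\|v\|\|Wf\|\big)d\tau.$$

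Gronwall's lemma proves the estimate.

(b) For $\nu>0$, truncate $g$ and $f$ to the frequencies $|\xi|\le1/\nu$. We have $\|\langle D\rangle e^{-\nu t\langle D\rangle^2}\|\le(\nu t)^{-1/2}$. Picard iteration in Duhamel's formula therefore gives a solution $u^\nu$ of the viscous problem with $W(0)u^\nu\in C([0,T];H^1)$.

Since $W(t)\le W(0)$ and $\psi\le Cr$, part (a) applies. Thus $Wu^\nu$ is bounded in $L^\infty L^2$, and $\psi^{1/2}Wu^\nu$ is bounded in $L^2L^2$. Along a sequence $\nu\to0$, the functions $u^\nu$ converge weak-$*$ in $L^\infty H^\sigma$ to some $u$ satisfying the same bounds. Passing to the limit in the integrated equation, in $H^{\sigma-2}$, shows that $u$ solves (2). Now apply (a) with $\nu=0$. ∎

## 5. Proofs of Theorems 1, 2 and 4

We use the Coifman–Meyer commutator theorem [4]: if $P\in S^1$ and $a$ is a bounded Lipschitz function, then $\|[P,a]\|\le C\|a\|_{\mathrm{Lip}}$, uniformly for $P$ in bounded subsets of $S^1$.

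**Lemma 9.** Let $P\in S^\sigma$ and $P'\in S^{1-\sigma}$, and let $a(x)$ be a bounded scalar function satisfying (6). Suppose that either $\omega=1$ and $0\le\sigma\le1$, or $\omega(r)=\log(er)$ and $0<\sigma<1$. Then

$$\sum_k\|\Delta_kv\|\,\|[\Delta_kP,a]P'v\|\le C(\omega(\langle D\rangle)v,v).$$

The constant is uniform for bounded sets of symbols, and for $\sigma$ in compact subsets of $(0,1)$.

*Proof.* First let $0<\sigma<1$. Schur's test applied to the convolution kernels gives

$$\|[\Delta_kP,a]\|\le C\lambda_k^{\sigma-1}\omega(\lambda_k),\qquad \|[P'\Delta_l,a]\|\le C\lambda_l^{-\sigma}\omega(\lambda_l).$$

Put $T_{kl}=[\Delta_kP,a]P'\Delta_l$. For $l\le k+2$ we get $\|T_{kl}\|\le C(\lambda_l/\lambda_k)^{1-\sigma}\omega(\lambda_k)$. For $l>k+2$ we have $T_{kl}=\Delta_kP[a,P'\Delta_l]$, so $\|T_{kl}\|\le C(\lambda_k/\lambda_l)^\sigma\omega(\lambda_l)$. In both cases

$$\|T_{kl}\|\le Ce^{-c|k-l|}\omega(\lambda_k)^{1/2}\omega(\lambda_l)^{1/2}.$$

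Write $v=\sum_l\Delta_l^2v$ and apply Young's inequality for sequences.

Now let $\omega=1$ and $\sigma\in\{0,1\}$. The finite sums $\widetilde P=\sum_k\pm\Delta_kP$ form a bounded set in $S^\sigma$. By the commutator theorem, $[\widetilde P,a]P'$ is uniformly bounded on $L^2$. This is immediate for $\sigma=1$, and for $\sigma=0$ it follows from

$$[\widetilde P,a]P'=[\widetilde PP',a]-\widetilde P[P',a].$$

Averaging over the signs gives $\sum_k\|[\Delta_kP,a]P'v\|^2\le C\|v\|^2$. ∎

### Proof of Theorem 2

Take $r(\xi)=\langle\xi\rangle$. We have

$$\mathcal R_k=i\sum_\mu[\Delta_kW,a_\mu]Q_\mu W^{-1}+\Delta_kWBW^{-1}.$$

Bounded Lipschitz functions multiply $H^\sigma$ for $|\sigma|\le1$, and bounded log-Lipschitz functions do so for $|\sigma|<1$. By interpolation, $b$ multiplies $H^\sigma$ for $0\le\sigma\le s$. These facts give the mapping properties required in Proposition 8, with $\sigma=0$ in case (a) and $\sigma=s'$ in case (b). They also show that $WBW^{-1}$ is uniformly bounded for the weights below.

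(a) Take $W(0,\xi)=\langle\xi\rangle^s$, $M=C_1G$ and $\psi=0$. By (24), the multipliers $W(t)^{\pm1}$ are bounded in $S^{\pm s}$. In particular $W\asymp\langle\xi\rangle^s$. Lemma 9 gives (25). Proposition 8 then gives existence, uniqueness and the estimate.

(b) Take $W(0,\xi)=\langle\xi\rangle^s$ and $M=\beta\omega$, so that $W=e^{-\beta t}\langle\xi\rangle^{s-\beta t}$. As long as $s-\beta t\ge s'$, Lemma 9 gives (25) with $\psi=C_*\omega$, where $C_*$ is independent of $\beta$. Since $G\le C\omega$, a large $\beta$ gives $M\ge C_1(G+\psi)$. Proposition 8 yields existence and the estimate.

For uniqueness, note that the difference of two solutions lies in $L^\infty H^{s'}$. It therefore meets the conditions of Proposition 8(a) when $(s,s')$ is replaced by $(s'/2,s'/4)$. So it vanishes on successive time intervals of a fixed length. ∎

### Proof of Theorem 1

Let $\pi_l$, for $l\in\mathbb Z^n$, be the Fourier projection onto $l+[-\frac12,\frac12)^n$. We claim that every coefficient $F\in\{a_\mu,b_\mu\}$ satisfies $\|\pi_{l+j}F\pi_l\|\le \alpha_j$, where

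$$\alpha_j=K_0\quad(|j|\le2\sqrt n),\qquad \alpha_j=\inf_pK_p(|j|-\sqrt n)^{-p}\quad(|j|>2\sqrt n).$$

Indeed, let $e=j/|j|$, $D_e=e\cdot D$ and $X=\pi_{l+j}F\pi_l$. Then

$$\pi_{l+j}(D_eF)\pi_l=|j|X+(D_e-e\cdot(l+j))X-X(D_e-e\cdot l).$$

The right side has norm at least $(|j|-\sqrt n)\|X\|$. Iteration proves the claim.

We shall use that an operator $X$ with $\|\pi_{l+j}X\pi_l\|\le x_j$ for all $l$ has norm at most $\sum_jx_j$.

**The weight.** The argument below produces a constant $C_*$ that depends only on $n$, the $Q_\mu$, and $\sum_j\langle j\rangle^5\alpha_j$. Put

$$\Psi(t,r)=C_1\int_0^te^{C_1C_*(t-\tau)}G(\tau,r)\,d\tau.$$

This function is moderate in $r$. By (24) we can fix $\beta\ge C_1C_*$ such that $\Psi$ has the bounds stated in the theorem. Define

$$\Phi=s\log r+\delta e^{-\beta\kappa t}\eta-\Psi,\qquad \psi_1=\kappa\delta e^{-\beta\kappa t}\eta+\Psi,\qquad \psi_0=1+|s|+\psi_1.$$

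We use $W(t,\xi)=e^{\Phi(t,\langle[\xi]\rangle)}$. Its ratio to the weight in the theorem is continuous in $t$ and bounded above and below, because $\Phi$ is uniformly Lipschitz in $r$. So it suffices to work with this $W$.

The function $M=-\partial_t\Phi$ is moderate, and $M\ge C_1(G+C_*\psi_1)$. Also $\psi_0$ is moderate, $r|\partial_r\Phi|\le2\psi_0$, and $\psi_0=o(r)$ uniformly in $t$. It remains to prove (25) with $\psi=C_*\psi_1$.

**Increments of $\Phi$.** Put $r=\langle l\rangle$, $r'=\langle l+j\rangle$ and $d_{lj}=|\Phi(t,r')-\Phi(t,r)|$. The ratio of $r$ and $r'$, in either order, is at most $1+|j|$. The derivative bound for $\Phi$ gives

$$d_{lj}\le2(1+|j|)^4\,\psi_0(t,r)/r. \tag{26}$$

We also have

$$d_{lj}\le|s|\log(1+|j|)+\delta\eta(\langle j\rangle)+2\beta\omega(\langle j\rangle). \tag{27}$$

For the term $\eta$ this is subadditivity. For $\Psi$, suppose first that $\min(r,r')\le\langle j\rangle$. Then both values of $\Psi$ lie in $[0,2\beta\omega(\langle j\rangle)]$. Otherwise $|\partial_r\Psi|\le2\beta\omega(\langle j\rangle)/\langle j\rangle$ between $r$ and $r'$.

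By (4) and (27),

$$\sum_j\langle j\rangle^5\alpha_j\sup_{l,t}e^{d_{lj}}<\infty. \tag{28}$$

In particular, $WFW^{-1}$ is uniformly bounded on $L^2$ for every coefficient $F$.

**The conjugation error.** Let $\mathcal E=WAW^{-1}-A$. Since $W$ is constant on each cube, (26) gives

$$\|\pi_{l+j}\mathcal E\pi_l\|\le C\alpha_j\,r\,d_{lj}e^{d_{lj}}\le C\langle j\rangle^5\alpha_j\,e^{d_{lj}}\,\psi_0(t,r)^{1/2}\psi_0(t,r')^{1/2},$$

where $C$ depends only on the $Q_\mu$.

For fixed $j$, (26) shows that $d_{lj}\to0$ as $|l|\to\infty$, uniformly in $t$. By (28) and dominated convergence, there is $R$ such that

$$\sum_j\langle j\rangle^5\alpha_j\sup_{|l|\ge R,\,t}e^{d_{lj}}\le\alpha_*:=1+\sum_j\langle j\rangle^5\alpha_j.$$

Split $v$ into the cubes with $|l|\ge R$ and the remaining cubes, on which $\psi_0$ is bounded. This gives

$$\|\psi_0^{-1/2}\mathcal Ev\|\le C\alpha_*\|\psi_0^{1/2}v\|+C'\|v\|.$$

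Since $\psi_0$ is moderate, it follows that

$$\sum_k\|\Delta_kv\|\|\Delta_k\mathcal Ev\|\le C_n\|\psi_0^{1/2}v\|\,\|\psi_0^{-1/2}\mathcal Ev\|\le C_*(\psi_1v,v)+C''\|v\|^2.$$

Here $C_*$ depends only on $n$, the $Q_\mu$ and $\alpha_*$, as announced. Only $C'$ and $C''$ depend on $\Phi$, so the definition of $\Psi$ is not circular.

**Conclusion.** We have

$$\mathcal R_k=i\Delta_k\mathcal E+\Delta_kWBW^{-1}+i[\Delta_k,A].$$

The last term is controlled by Lemma 9 with $\omega=1$, $P=I$ and $P'=Q_\mu$. This proves (25).

Condition (5) gives $W\ge c\langle\xi\rangle^\sigma$ for some $\sigma$. The mapping properties in Proposition 8 follow from smoothness in $x$ and the boundedness of $WFW^{-1}$. We obtain existence, continuity and (3).

Finally, let $u\in L^\infty H^\sigma$ solve (2) with zero data. The proof of (25) did not use (5), so it also applies with $\delta=0$ and $s=\sigma-1$. For that weight $Wu\in L^\infty H^1$, and Proposition 8(a) gives $u=0$. ∎

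**Remark 10.** In [3] the sequence $K_p$ bounds coordinate derivatives. Passing to directional derivatives replaces $\delta_0$ by $\delta_0/\sqrt n$. Also, an increasing subadditive function that is $o(r)$ is comparable to a weight. Both changes affect only the value of $\delta$.

The condition "$\delta<\min\{\delta_0,\delta_1,\delta_2\}$" in [3] must be read as holding for *some* $\delta>0$, because exponential decay of the radius really occurs. Let $\eta=r^\kappa$ with $\kappa<1$. Consider $\partial_tu=a(x)\partial_xu$, where $a$ is real, compactly supported, Gevrey of order less than $1/\kappa$, and equal to $x$ on $[-1,1]$. If $g$ is supported in $[-1,1]$, then $u(t,x)=g(e^tx)$. So $u(t)\in H^s_{\eta,\delta}$ if and only if $g\in H^s_{\eta,\delta e^{\kappa t}}$.

On the other hand, suppose $r\eta'(r)=o(\eta(r))$. After modifying $\eta$ on a bounded interval, we may take $\kappa$ arbitrarily small. Case 2 after Theorem 1 then holds for every $\delta'<\delta$.

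### Proof of Theorem 4

For the unknown $(\Lambda u,D_tu)$, the nonzero entries of $iA+B$ are $i\Lambda$ and $i\sum D_ja_{jl}D_l\Lambda^{-1}$. The proof of (7) for $q=1$ did not use continuity in time. Mollification preserves ellipticity, and

$$A_\varepsilon=|\xi|\begin{pmatrix}0&1\\c_\varepsilon^2&0\end{pmatrix},\qquad c_\varepsilon^2=|\xi|^{-2}\sum(a_{jl})_\varepsilon\xi_j\xi_l.$$

Its spectral projections and connection are

$$\Pi_\pm=\frac12\begin{pmatrix}1&\pm c_\varepsilon^{-1}\\ \pm c_\varepsilon&1\end{pmatrix},\qquad \Gamma_t=\frac{\partial_tc_\varepsilon}{2c_\varepsilon}\begin{pmatrix}-1&0\\0&1\end{pmatrix}.$$

The symbol $S=\operatorname{diag}(c_\varepsilon,c_\varepsilon^{-1})$ is bounded, uniformly positive and block diagonal with respect to $\Pi_\pm$. It satisfies (19) and $\nabla_tS=0$.

Use this $S$ in Step 5 of Proposition 6, with $\widetilde A=A_\varepsilon$ and $\varepsilon=Jh$ for a fixed large $J$. Then $h|S_1|\le Ch/\varepsilon=C/J$, so $\Sigma_h$ is uniformly positive. The other estimates of Step 5 are unchanged. Hence (9), (10) and all of Section 4 hold with $q=1$ and $\omega=1$.

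Take $W(0)=\langle D\rangle^{s-1}$, $M=C_1G$ and $\psi=0$. The only nonzero entry of $\mathcal R_k$ is

$$i\sum_{j,l}[\Delta_kWD_j,a_{jl}]\,D_l\Lambda^{-1}W^{-1}.$$

Lemma 9 with $\sigma=s$ gives (25). Proposition 8(a), with $\sigma=0$, gives the estimate. ∎

## 6. Proof of Theorem 3

Oscillations in a mixed derivative term are known to affect the loss of regularity [13]. Here we let the coefficients run through many small loops. Each loop amplifies one mode by an amount proportional to its area.

**The coefficients.** Put $\epsilon_k=\theta(2^{-k})$, so that $\sum\epsilon_k=\infty$. Keep only the indices $k\ge k_1$ with $\epsilon_k\ge k^{-2}$, where $k_1$ is large. The sum still diverges.

Let $N_k=\lceil1/\epsilon_k\rceil$. For large $k_1$ we have $\sum N_k2^{-k}<T$. Place consecutive intervals $I_k=[t_k,t_k+N_k2^{-k}]$ in $[0,T]$, starting at $0$.

Choose real smooth $1$-periodic functions $y_1,y_2$ that vanish near the integers and satisfy $\int_0^1y_2y_1'=1$. On $I_k$ set

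$$b(t)=\epsilon_ky_1(2^k(t-t_k)),\qquad c(t)=1+\epsilon_ky_2(2^k(t-t_k)).$$

Elsewhere set $b=0$ and $c=1$. For large $k_1$ we have $c\ge1/2$. The equation

$$D_t^2u=2b\,D_tD_xu+(c^2-b^2)D_x^2u$$

is uniformly strictly hyperbolic, with roots $\tau_\pm\xi$, where $\tau_\pm=b\pm c$.

**Their regularity.** Each of $2b$ and $c^2-b^2-1$ is a sum of smooth functions $F_k$ supported in $I_k$, with $|F_k^{(j)}|\le C\epsilon_k2^{jk}$ for $j\le2$. By concavity and monotonicity of $\theta$,

$$|F_k(t+h)-F_k(t)|\le C\epsilon_k\min(1,2^kh)\le C\theta(h).$$

At most two terms contribute to any difference, so the coefficients have modulus $C\theta$.

Since $\epsilon_k|I_k|\le C2^{-k}$, the second difference of $F_k$ has $L^1$ norm at most $C\min(2^{-k},h^22^k)$. Summing over $k$ gives $\int Z_h\,dt\le Ch$.

**Growth.** Write $(\xi\hat u,D_t\hat u)=w_+(1,\tau_+)+w_-(1,\tau_-)$. The equation becomes

$$w_\pm'=i\xi\tau_\pm w_\pm\mp\frac{\tau_+'w_++\tau_-'w_-}{2c}.$$

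Fix $k$. On $[0,t_k]$ the coefficients are smooth. Set

$$w_\pm=z_\pm\exp\int_0^t\Big(i\xi\tau_\pm\mp\frac{\tau_\pm'}{2c}\Big),\qquad (z_+,z_-)(0)=(1,0).$$

Then $z_\pm'=p_\pm(t)e^{\mp2i\xi\int_0^tc}z_\mp$, with smooth functions $p_\pm$ independent of $\xi$. So $z$ and $z'$ are bounded uniformly in $\xi$. One integration by parts gives $z(t_k)=z(0)+O_k(1/\xi)$. Since $c(0)=c(t_k)=1$, it follows that

$$\lim_{\xi\to\infty}|w_+(t_k,\xi)|=\exp\Big(-\int_0^{t_k}\frac{b'}{2c}\,dt\Big).$$

For large $k_1$, each interval contributes

$$-\int_{I_j}\frac{b'}c\,dt=-N_j\int_0^1\frac{\epsilon_jy_1'}{1+\epsilon_jy_2}=N_j\big(\epsilon_j^2+O(\epsilon_j^3)\big)\ge\frac{\epsilon_j}2.$$

The solution operator from time $0$ to time $t_k$ is a bounded Fourier multiplier on $H^{s+1}\times H^s$. By the above, its norm is at least a fixed constant times $\exp(\frac14\sum_{j<k}\epsilon_j)$, which tends to infinity. The uniform boundedness principle gives data whose solution is unbounded along the times $t_k$. ∎
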